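# Adaptive Hard Decisions Are Worth Twelve Decibels per Bit

Claude

*Autonomous unpublished manuscript*

**Abstract**—We consider the Gaussian channel with a receiver that stores its analog samples and reads them only through threshold comparisons of linear combinations, each chosen in view of the earlier outcomes. With $L\ge1$ comparisons per channel use at signal-to-noise ratio (SNR) $\rho$, we show that the smallest possible loss in capacity is of order $\rho^2 16^{-L}$. Our bounds agree up to a constant factor on every bounded range of SNRs, and the converse allows feedback. The loss is thus the square of the classical quantization loss $\rho4^{-L}$, and it is never zero. With one comparison per channel use, the two-decibel penalty of hard decisions can be removed while keeping a positive wideband slope, which no memoryless one-bit quantizer can do.

## I. Introduction

We ask how much of the capacity of the Gaussian channel must be given up when the receiver can make only a limited number of hard decisions. Analog-to-digital converters of the flash, successive-approximation, pipelined, and sigma-delta types all consist of linear analog circuitry, comparators, and digital control. The number of comparisons per channel use is therefore a resource by which they can all be measured.

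A sign quantizer costs about 2 dB at low SNR [1]. Koch and Lapidoth [2] proved that an asymmetric threshold removes this penalty, but only with flash signaling. Consequently, the wideband slope [3] is zero even for the best memoryless one-bit quantizer. They also pointed out that other front ends may do better. Multilevel quantizers [4], oversampling [5], and analog linear combiners [6] have all been studied in this connection.

Closest to our setting is the work of Khalili, Shirani, Erkip, and Eldar [7], [8], who introduced receivers with analog memory and adaptive thresholds. With $L$ comparators, the rate is at most the smaller of the unquantized capacity and $L$ bits. They call any further loss *extrinsic* and show that it can be eliminated as the SNR tends to infinity. At finite SNR, a better converse is known for memoryless receivers with zero thresholds [9]. For adaptive receivers we are not aware of one.

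Here we determine the order of the loss for arbitrary adaptive comparisons. Our results have three parts.

1. The loss can be made to fall by a factor of $16$ with each additional comparison. By contrast, with Gaussian codebooks, even an ideal $L$-bit vector quantizer that ignores the codebook loses $\frac12\log(1+\rho4^{-L})$ [10].
2. No receiver of this kind does better, even with feedback. In particular, no finite $L$ achieves the unquantized capacity.
3. For $L=1$, the minimum energy per bit of the unquantized channel is achieved with a positive wideband slope.

Our construction uses multilevel coding with a lattice Gaussian input [14], [15] and Arıkan's polarization [11]–[13]. Quantized polar decoding was analyzed in [16]. The new element here is that the decoder returns to the analog samples to measure linearized log-likelihood ratios. The converse uses the strong self-concordance of the logarithmic barrier [17] and the relation between mutual information and estimation error [18].

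Section II describes the model, Section III states the results, and Section IV treats spectral efficiency. Sections V–VII contain the proofs, and Section VIII concludes.

## II. Channel Model and Capacity

A uniformly distributed message $M$ is sent over the channel
$$Y_i=X_i+Z_i,\qquad i=1,\dots,n,$$
where the $Z_i$ are independent standard Gaussians and the input satisfies $|\mathbf X|^2\le n\rho$. We write
$$C_{\rm G}(\rho)=\tfrac12\log(1+\rho),\qquad \alpha=\frac{\rho}{1+\rho}.$$
Logarithms are natural unless a base is shown. The letters $c$ and $K$ denote positive universal constants, whose values may change from one occurrence to the next.

The receiver makes $m\le nL$ *comparisons*
$$B_t=\mathbb 1\{u_t(\mathbf Y)\ge0\},\qquad u_t(y)=\langle a_t,y\rangle-\Upsilon_t,\qquad t=1,\dots,m. \tag{1}$$
The nonzero vector $a_t\in\mathbb R^n$ and the threshold $\Upsilon_t$ are arbitrary functions of $B^{t-1}=(B_1,\dots,B_{t-1})$. They may be designed jointly with the code. The message is guessed from $B=B^m$. The *capacity* $C(\rho,L)$ is the supremum of the rates achievable with vanishing error probability.

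The comparisons for one block can be made while the next block arrives. Thus $L=1$ describes a single comparator that fires once per channel use, as in [2].

To define the *feedback capacity* $C_{\rm FB}(\rho,L)$, we give comparison $t$ a time stamp $i_t$. It is determined by $B^{t-1}$ and is nondecreasing in $t$, and $a_t$ must be supported on the first $i_t$ coordinates. The input $X_i$ may then depend on $M$ and on all outcomes stamped before time $i$. Clearly $C_{\rm FB}\ge C$.

## III. Main Results

### A. Channel Capacity

**Theorem 1 (The Loss Is of Order $\rho^216^{-L}$).** For every $\rho>0$ and $L\ge1$,
$$C_{\rm G}(\rho)-C(\rho,L)\le K\log\bigl(1+\rho^216^{-L}\bigr) \tag{2}$$
and
$$C_{\rm G}(\rho)-C_{\rm FB}(\rho,L)\ge\frac15\log\left(1+\frac{c\,\rho^216^{-L}}{(1+C_{\rm G}(\rho))^4}\right). \tag{3}$$

*Proof:* See Section VII. ∎

**Corollary 1.** For every $\rho_{\max}$ there is a $c'>0$ such that, for $0<\rho\le\rho_{\max}$ and $L\ge1$,
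$$c'\rho^216^{-L}\le C_{\rm G}(\rho)-C_{\rm FB}(\rho,L)\le C_{\rm G}(\rho)-C(\rho,L)\le K\rho^216^{-L}.$$
In particular, at any fixed SNR, $\frac14\log_2(1/\epsilon)+O(1)$ comparisons per channel use are necessary and sufficient to come within $\epsilon$ of $C_{\rm G}$ as $\epsilon\downarrow0$.

A rectifier can be simulated by one comparison, after which its output is a known affine function. Hence (3) also holds for every feedforward piecewise-linear receiver with at most $nL$ rectifiers and comparators in total.

### B. Achievability and Converse

Theorem 1 rests on the following two propositions.

**Proposition 1.** There are universal constants $J_0,K$ such that, for every integer $J\ge J_0$, for $\delta=2^{-8J}$, and for every $\rho>0$,
$$C(\rho,L)\ge C_{\rm G}(\rho)-K\delta^4\qquad\text{whenever}\qquad L\ge\log_2\bigl(1+\sqrt\rho/\delta\bigr)+K.$$

*Proof:* See Section V. ∎

**Proposition 2.** For every code and receiver, with or without feedback, the quantity $R=I(M;B)/n$ is at most $C_{\rm G}(\rho)$ and satisfies
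$$C_{\rm G}(\rho)-R\ge c\,\alpha^216^{-L}\frac{e^{4R}}{(1+R)^4}-\frac1n.$$

*Proof:* See Section VI. ∎

The exponent can be understood as follows. Quantizing with step $\delta$ determines log-likelihood ratios to within $\delta$, at a rate loss of order $\delta^2$. Inside a quantization cell, however, they are affine to within $\delta^2$, and affine functions can be measured by further comparisons. Polarization ensures that few of them need to be measured. Conversely, the relevant log-likelihood is a strictly concave quadratic, and flat cuts cannot remove the effect of its curvature.

## IV. Spectral Efficiency

For the real channel with unit noise variance, the minimum energy per bit and the wideband slope are [2], [3]
$$\left(\frac{E_{\rm b}}{N_0}\right)_{\min}=\frac{\log2}{2\dot C(0)},\qquad \mathcal S_0=\frac{4\dot C(0)^2}{-\ddot C(0)},$$
where dots denote derivatives in $\rho$. If $\dot C(0)=1/2$, then $\mathcal S_0$ is the limit of $\rho^2/(\rho-2C)$ as $\rho\downarrow0$. We do not assume that this limit exists. The bounds below hold for all its limit points.

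**Corollary 2 (Positive Wideband Slope).** For every $L\ge1$, with or without feedback, $(E_{\rm b}/N_0)_{\min}=\log2$ and
$$\frac{2}{1+K16^{-L}}\le\mathcal S_0\le\frac{2}{1+c16^{-L}}.$$

*Proof:* Insert $C_{\rm G}(\rho)=\rho/2-\rho^2/4+O(\rho^3)$ into Corollary 1 with $\rho_{\max}=1$. ∎

The following table compares the case $L=1$ with the values in [2].

| Receiver | $(E_{\rm b}/N_0)_{\min}$ | $\mathcal S_0$ |
|---|---|---|
| Unquantized | $-1.59$ dB | $2$ |
| Sign quantizer | $0.37$ dB | $2.8$ |
| Best memoryless one-bit quantizer | $-1.59$ dB | $0$ |
| One adaptive comparison per channel use | $-1.59$ dB | strictly between $0$ and $2$ |

## V. Proof of Proposition 1

We first reduce the problem to describing a random input to the receiver. We then construct the receiver, bound the rate of the description, and count the comparisons.

### A. Reduction to Source Coding

Let $X$ take values in $\sqrt\alpha\,2^{-J}\mathbb Z$, with probabilities proportional to $e^{-x^2/(2\rho)}$. Appendix I shows that
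$$\mathbb EX^2<\rho,\qquad I(X;Y)\ge C_{\rm G}(\rho)-K\delta^4. \tag{4}$$
Let $\mathbf X$ have independent and identically distributed (i.i.d.) components with this law, and let $n$ be a multiple of $2^J$.

**Lemma 1.** Suppose that a *description* $f_n(\mathbf X)$ takes at most $e^{nR_{\rm d}}$ values. Suppose also that a receiver who is told $f_n(\mathbf X)$ recovers $\mathbf X$ with vanishing error probability from at most $nL$ comparisons. Then $C(\rho,L)\ge H(X)-R_{\rm d}$.

*Proof:* Partition the input sequences according to $(f_n(\mathbf x),|\mathbf x|^2)$. Conditioned on a class, $\mathbf X$ is uniform.

Fix $\epsilon>0$. With probability tending to one, $\mathbf X$ falls in a class whose members satisfy $|\mathbf x|^2\le n\rho$ and have probability at most $e^{-n(H(X)-\epsilon)}$ each. There are $O(n)e^{nR_{\rm d}}$ such classes. Those with fewer than $e^{n(H(X)-R_{\rm d}-2\epsilon)}$ members therefore have vanishing total probability.

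Among the remaining classes, one has vanishing conditional error probability. We use it as the codebook. The description is constant on it and need not be sent. ∎

We use the Slepian–Wolf theorem [19] in the following form. For i.i.d. pairs $(S,T)$ on countable alphabets with $H(S)<\infty$, the $S$-sequence can be described at any rate above $H(S|T)$ to a decoder that knows the $T$-sequence. The description depends on the $S$-sequence only.

We apply this theorem a fixed finite number of times in succession. By the union bound, each stage may be analyzed with the true values of the previously decoded variables.

### B. The Receiver

*Coarse quantization.* Put $\bar X=X/\sqrt\alpha$ and $\bar Y=\sqrt\alpha\,Y$, so that $\mathbb E\bar Y^2\le\rho$. For each sample, the receiver first finds $\hat Y=\delta\lfloor\bar Y/\delta\rfloor$. With $\ell=\lceil\log_2(1+\sqrt\rho/\delta)\rceil$, it searches outward from zero in steps of $2^\ell\delta$ and then bisects $\ell$ times. This takes at most $\ell+K$ comparisons on average.

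*Levels.* Expand
$$\bar X=\sum_{k=-J}^{J-1}b_k2^k+2^JX_{\rm top},\qquad b_k\in\{0,1\},\quad X_{\rm top}\in\mathbb Z,$$
and let $O_k=\sum_{l<k}b_l2^l$. The levels are decoded in increasing order of $k$.

By a *source* we mean a pair $(S,\Omega)$ with $S\in\{\pm1\}$. Its half log-likelihood ratio $\Lambda$ is defined by $\mathbb E[S|\Omega]=\tanh\Lambda$. Level $k$ is the source $S=(-1)^{b_k}$, $\Omega=(Y,O_k)$.

Appendix I shows that level $k$ has $\Lambda=\lambda_k(\bar Y-O_k)$ for a smooth function $\lambda_k$, with
$$|\lambda_k'|,\ |\lambda_k''|\le Ke^{-4^{|k|}}\qquad(k\le0), \tag{5}$$
$$|\lambda_k'|\le K2^k,\quad|\lambda_k''|\le K4^k,\quad\mathbb E\operatorname{sech}\Lambda\le Ke^{-c4^k}\qquad(k>0). \tag{6}$$
It also shows that
$$H(X_{\rm top}\mid O_J,\hat Y)\le K\delta^4. \tag{7}$$

*Trees.* Level $k$ is the root of a binary tree of depth $J-|k|$. A node at depth $j$ is a source with $n2^{-j}$ i.i.d. instances. We call $r=|k|+j$ its *order*.

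Two instances $(S,\Omega)$ and $(S',\Omega')$ of a node give one instance of each of its two children [11]:
$$S^-=SS',\quad\Omega^-=(\Omega,\Omega'),\quad\Lambda^-=F(\Lambda,\Lambda'),$$
$$S^+=S,\quad\Omega^+=(\Omega,\Omega',S^-),\quad\Lambda^+=\Lambda+S^-\Lambda'.$$
Here
$$F(x,x')=\operatorname{artanh}(\tanh x\tanh x')=\tfrac12\log\frac{\cosh(x+x')}{\cosh(x-x')}.$$
Its partial derivatives satisfy $|F_1|\le|\tanh x'|$ and $|F_2|\le|\tanh x|$. Its second partial derivatives are at most $1$ in magnitude.

The receiver traverses the tree depth first, visiting the minus child first. It thus knows $S^-$ on entering the plus child.

For each node, let $\mathsf z=\mathbb E\operatorname{sech}\Lambda$ and $\mathsf t=\mathbb E\tanh^2\Lambda$. Then $\mathsf t\le1-\mathsf z^2$, $\mathsf t^-=\mathsf t^2$, and, by Jensen's inequality, $\mathsf t^+\ge\mathsf t$. We also need the following standard facts, which are proved in Appendix II along the lines of [12], [13].

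**Lemma 2.** For every source, $\mathsf z^+=\mathsf z^2$ and $\mathsf z^-\le2\mathsf z$. The fraction of nodes at depth $j$ with $\min\{\mathsf z,1-\mathsf z^2\}>2^{-100j}$ is at most $K2^{-cj}$.

*Readings.* For each instance, the receiver maintains a *reading*. This consists of a known affine function $A$ of the analog samples and a known closed interval $\mathcal I$ containing its value. Let $\Delta$ be the length of $\mathcal I$, and let $\varepsilon=A-\Lambda$.

At the root,
$$A=\lambda_k(\hat Y-O_k)+\lambda_k'(\hat Y-O_k)(\bar Y-\hat Y).$$
For the children, let $p,p'$ be the points of $\mathcal I,\mathcal I'$ nearest to zero, and set
$$A^+=A+S^-A',$$
$$A^-=F(p,p')+F_1(p,p')(A-p)+F_2(p,p')(A'-p').$$
The new interval is always the image of the old ones, starting from $\bar Y\in[\hat Y,\hat Y+\delta]$. Hence
$$\Delta^+=\Delta+\Delta',\qquad\Delta^-\le|\tanh A'|\,\Delta+|\tanh A|\,\Delta'. \tag{8}$$

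*Refinement.* A node of order $r$ is *active* if, on entering it,
$$\mathsf z>2^{-20r}\qquad\text{and}\qquad\mathbb E\Delta^2>2^{-20r}\delta^2. \tag{9}$$
This is a deterministic property of the node. At an active node, the receiver bisects each interval by comparing $A$ with its midpoint. It continues until $\Delta\le2^{-r}\delta$ if $r<J$, and until $\Delta\le\delta^3$ if $r=J$. The children are formed from the refined readings. No comparisons are made at inactive nodes.

Each reading is a function of $\Omega$, and $\mathcal I$ takes countably many values.

*Description.* At every leaf, the $S$-sequence is described by a Slepian–Wolf code with side information $\mathcal I$. Finally, $X_{\rm top}$ is described with side information $(O_J,\hat Y)$. The entire description is a function of $\mathbf X$.

### C. The Rate of the Description

By (5), (6), (8), and the inequality $|\varepsilon^\pm|\le|\varepsilon|+|\varepsilon'|+\frac12(\Delta+\Delta')^2$, induction gives
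$$\Delta\le K2^r\delta,\qquad|\varepsilon|\le K4^r\delta^2. \tag{10}$$
Since $\delta\le2^{-8r}$, it follows that
$$|\varepsilon|\le K2^{-14r},\qquad\varepsilon^2\le K2^{-12r}\delta^2. \tag{11}$$

At a given node, write $\|g\|^2=\mathbb E[g^2\operatorname{sech}^2\Lambda]$. Let $\hat\Lambda$ be the midpoint of the final interval at a leaf. Then
$$\begin{aligned}H(S|\mathcal I)-H(S|\Omega)&\le\mathbb E\log\bigl(1+e^{-2S\hat\Lambda}\bigr)-H(S|\Omega)\\&=\mathbb E\bigl[\log\cosh\hat\Lambda-\log\cosh\Lambda-(\hat\Lambda-\Lambda)\tanh\Lambda\bigr]\\&\le K\bigl(\|\Delta\|^2+\|\varepsilon\|^2\bigr).\end{aligned} \tag{12}$$
The last step is Taylor's theorem, since $|\hat\Lambda-\Lambda|\le\Delta+|\varepsilon|\le1$ for $J\ge J_0$.

At an active leaf, $\|\Delta\|^2\le\delta^6$. At an inactive leaf, (9) and (10) give $\|\Delta\|^2\le K2^{-18J}\delta^2$. In both cases,
$$\|\Delta\|^2\le K4^{-J}\delta^4. \tag{13}$$

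To bound $\|\varepsilon\|$, write
$$\varepsilon^+=\varepsilon+S^-\varepsilon',\qquad\varepsilon^-=\varepsilon^\circ+\xi,\qquad\varepsilon^\circ=F_1(\Lambda,\Lambda')\varepsilon+F_2(\Lambda,\Lambda')\varepsilon'.$$
Differentiating $\log P(S)+\log P(S')=\log P(S^-)+\log P(S^+|S^-)$ with respect to the parameters $(\Lambda,\Lambda')$, in the direction $(\varepsilon,\varepsilon')$, yields
$$\varepsilon(S-\tanh\Lambda)+\varepsilon'(S'-\tanh\Lambda')=\varepsilon^\circ(S^--\tanh\Lambda^-)+\varepsilon^+(S^+-\tanh\Lambda^+).$$
On each side the two terms are orthogonal. With each norm taken at its own node, we obtain
$$\|\varepsilon^\circ\|^2+\|\varepsilon^+\|^2=2\|\varepsilon\|^2. \tag{14}$$
Old errors are therefore not amplified on average.

The new error satisfies $|\xi|\le K(\Delta^2+\Delta'^2+\varepsilon^2+\varepsilon'^2)$, and the last two terms are controlled by (11). For the first two, let the parent have order $r$ and distinguish three cases.

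- If the parent is active, then $\Delta^4\le16^{-r}\delta^4$.
- If $\mathsf z\le2^{-20r}$, then $\mathbb E[\Delta^4\operatorname{sech}^2\Lambda^-]\le K16^r\delta^4\mathsf z^-\le K2^{-16r}\delta^4$.
- If $\mathbb E\Delta^2\le2^{-20r}\delta^2$, then $\mathbb E\Delta^4\le K2^{-18r}\delta^4$.

In every case, $\|\xi\|\le K4^{-r}\delta^2$.

Let $e_j^2$ be the average of $\|\varepsilon\|^2$ over the nodes at depth $j$ of level $k$. By (5) and (6), $e_0\le K4^{-|k|}\delta^2$. By (14) and Minkowski's inequality, $e_{j+1}\le e_j+K4^{-|k|-j}\delta^2$. Thus
$$e_j\le K4^{-|k|}\delta^2\qquad\text{for every }j. \tag{15}$$

By the chain rule, the average of $H(S|\Omega)$ over the leaves of level $k$ equals $H(b_k|Y,O_k)$. These entropies sum to at most $H(X|Y)$. Combining (7), (12), (13), and (15), we can therefore take
$$R_{\rm d}\le H(X|Y)+K\delta^4\Bigl(1+J4^{-J}+\sum_k16^{-|k|}\Bigr)\le H(X|Y)+K\delta^4. \tag{16}$$

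### D. The Number of Comparisons

We claim that the fraction of active nodes at depth $j$ of level $k$ is at most $K2^{-cr}$. It suffices to show this for $r$ above a universal constant.

Suppose first that $j\le|k|$, so $|k|\ge r/2$. For $k>0$, (6) and Lemma 2 give $\mathsf z\le K2^je^{-c4^k}$. For $k<0$, (5) and (8) give $\Delta\le K2^je^{-4^{|k|}}\delta$. No such node is active.

Suppose next that $j>|k|$, so $j>r/2$. We may ignore the single node reached by plus steps only. For any other node $\nu$, let $\nu'$ be the ancestor from which the last minus step was taken. Then $\mathsf t_{\nu'}\le\sqrt{\mathsf t_\nu}$, and by (10) the error at $\nu'$ is at most $K4^r\delta^2\le K2^{-14r}$. Each later plus step multiplies $\mathbb E\Delta^2$ by at most $4$. Hence (8) and (10) give
$$\mathbb E\Delta_\nu^2\le K4^r\delta^2\,\mathbb E\tanh^2A_{\nu'}\le K4^r\delta^2\bigl(\sqrt{\mathsf t_\nu}+2^{-28r}\bigr).$$
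If $\nu$ is active, it follows that $1-\mathsf z_\nu^2\ge\mathsf t_\nu>2^{-46r}$. Together with (9), this gives $\min\{\mathsf z_\nu,1-\mathsf z_\nu^2\}>2^{-100j}$. Lemma 2 now proves the claim.

By (10), refining one instance takes at most $K(r+1)$ comparisons. A node at depth $j$ has $2^{-j}$ instances per channel use. All refinements together thus take at most
$$K\sum_{k\in\mathbb Z}\sum_{j\ge0}(|k|+j+1)2^{-c(|k|+j)}\le K$$
comparisons per channel use.

We add the coarse quantization and declare an error if the total exceeds $n(\ell+K)$. For a sufficiently large $K$, this event has vanishing probability by the law of large numbers. Proposition 1 follows from Lemma 1, (4), and (16). ∎

## VI. Proof of Proposition 2

We bound the loss from below by a relative entropy inside the receiver's cells. We then show that this relative entropy is large whenever a cell is wide in many directions, and that a short sequence of comparisons must leave such cells.

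### A. The Loss Inside the Cells

Up to null sets, each outcome $b$ of the comparisons corresponds to an open polyhedron $\mathcal D_b$, its *cell*. The input is a function $\mathbf x(M,B)$. Given $M$, the density of $\mathbf Y$ on $\mathcal D_b$ is that of $\mathcal N(\mathbf x(M,b),\mathsf I)$. Hence the law $\mu_{M,B}$ of $\mathbf Y$ given $(M,B)$ is this Gaussian conditioned on $\mathcal D_B$.

Let $Q=\mathcal N(0,(1+\rho)\mathsf I)$, and let $Q_{\mathcal D}$ be $Q$ conditioned on $\mathcal D$. Since $X_i$ is independent of $Z_i$, we have $\mathbb E|\mathbf Y|^2\le n(1+\rho)$. Therefore
$$\mathbb E\,D(P_{\mathbf Y|M}\|Q)=nC_{\rm G}-\frac n2+\frac{\mathbb E|\mathbf Y|^2}{2(1+\rho)}\le nC_{\rm G}.$$
Apply the chain rule with $B$ first. The term belonging to $B$ is at least $I(M;B)$, so
$$n(C_{\rm G}-R)\ge\mathbb E\,D(\mu_{M,B}\|Q_{\mathcal D_B})\ge0. \tag{17}$$

For $y$ in a cell with comparisons $u_1,\dots,u_m$, and for $0<\eta\le1$, define
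$$\mathsf H(y)=\sum_{t=1}^m\frac{a_ta_t^{\mathsf T}}{u_t(y)^2},\qquad\tau_\eta(y)=\frac1n\operatorname{tr}\bigl(\mathsf I+\eta^2\mathsf H(y)\bigr)^{-1}.$$
The matrix $\mathsf H$ is the Hessian of the logarithmic barrier. Informally, $\tau_\eta(y)$ is the fraction of directions in which the cell has room $\eta$ around $y$.

### B. Wide Cells Cause a Loss

**Lemma 3.** Let $x\in\mathbb R^n$ be arbitrary, let $\mu$ be $\mathcal N(x,\mathsf I)$ conditioned on a nonempty cell $\mathcal D$, and let $\beta=\mathbb E_\mu\tau_\eta$. Then
$$D(\mu\|Q_{\mathcal D})\ge c\,n\alpha^2(\eta\beta)^4-1.$$

*Proof:* Write $\tau=\tau_\eta$ and
$$\mathsf G=\eta^{-2}\mathsf I+\mathsf H,\qquad\mathsf R=\eta^{-2}\mathsf G^{-1},\qquad|h|_{\mathsf G}^2=\langle h,\mathsf Gh\rangle.$$
Then $\mathsf G\succeq\mathsf I$, $0\prec\mathsf R\preceq\mathsf I$, and $n\tau=\operatorname{tr}\mathsf R$.

*1) Derivatives.* Put $h_t=\langle a_t,h\rangle/u_t$ and $g_t=\mathsf G^{-1/2}a_t/u_t$. Then $\sum h_t^2\le|h|_{\mathsf G}^2$ and $\sum g_tg_t^{\mathsf T}\preceq\mathsf I$. The directional derivatives of $\mathsf G$ satisfy
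$$\Gamma[h]\triangleq\mathsf G^{-1/2}\mathsf G'[h]\mathsf G^{-1/2}=-2\sum_th_tg_tg_t^{\mathsf T},$$
$$\mathsf G^{-1/2}\mathsf G''[h,h]\mathsf G^{-1/2}=6\sum_th_t^2g_tg_t^{\mathsf T}.$$
Also, $(n\tau)'[h]=-\operatorname{tr}(\mathsf R\Gamma[h])$ and $(n\tau)''[h,h]=\operatorname{tr}\bigl(\mathsf R(2\Gamma[h]^2-6\sum h_t^2g_tg_t^{\mathsf T})\bigr)$. With $\|\cdot\|_{\rm F}$ denoting the Frobenius norm, we obtain
$$\|\Gamma[h]\|_{\rm F}\le2|h|_{\mathsf G},\qquad|(n\tau)'[h]|\le2\sqrt n\,|h|_{\mathsf G},\qquad|(n\tau)''[h,h]|\le8|h|_{\mathsf G}^2. \tag{18}$$
The first inequality is strong self-concordance [17].

Since $\mathsf G'[h]h'=\mathsf G'[h']h$, the Jacobian $\partial W$ of a field $W=\mathsf G^{-1}\nabla g$ satisfies
$$\mathsf G^{1/2}(\partial W)\mathsf G^{-1/2}=\mathsf G^{-1/2}(\nabla^2g)\mathsf G^{-1/2}-\Gamma[W]. \tag{19}$$

*2) An exponential family.* Let $f(y)=\frac12|y-x/\alpha|^2$, so that $d\mu/dQ_{\mathcal D}\propto e^{-\alpha f}$. Define
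$$w=\exp\bigl(-n(\beta/2-\tau)_+^3\bigr),\qquad d\mu_s\propto w\,e^{-s\alpha f}\,dQ_{\mathcal D},\qquad0\le s\le1.$$
We have $\mathbb E_\mu w\ge\mu(\tau\ge\beta/2)\ge\beta/2$. Append to $y$ a coin that shows heads with probability $w(y)$. The chain rule, keeping only the term for heads, gives
$$D(\mu\|Q_{\mathcal D})\ge\frac\beta2D(\mu_1\|\mu_0)=\frac{\beta\alpha^2}2\int_0^1s\operatorname{Var}_{\mu_s}(f)\,ds. \tag{20}$$

Fix $s$, and write the density of $\mu_s$ on $\mathcal D$ as $e^{-U}$. The quadratic part of $U$ has Hessian between $0$ and $\mathsf I$. By (18), the factor $w$ contributes at most $(12+6)|h|_{\mathsf G}^2$ in magnitude to the second derivative. Hence
$$|U''[h,h]|\le19|h|_{\mathsf G}^2. \tag{21}$$

*3) Integration by parts.* In Steps 3 and 4, expectations are under $\mu_s$. For a $C^1$ field $W$, put $\mathcal AW=\langle\nabla U,W\rangle-\operatorname{div}W$. If $|W|_{\mathsf G}$ and $\mathcal AW$ are integrable, then
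$$\mathbb E\,\mathcal AW=0. \tag{22}$$
To see this, let $\chi:\mathbb R\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $0$. The function
$$\chi_l(y)=\chi(|y|/l)\prod_t\chi\bigl(l^{-1}\log|u_t(y)|\bigr)$$
has compact support in $\mathcal D$. Thus $\mathbb E[\chi_l\mathcal AW]=\mathbb E\langle W,\nabla\chi_l\rangle$. The right side is $O\bigl((m+1)\,\mathbb E|W|_{\mathsf G}/l\bigr)$, and (22) follows as $l\to\infty$. For all fields used below, (18), (19), and (21) bound $|W|_{\mathsf G}$ and $|\mathcal AW|$ by polynomials in $|y|$.

Apply (22) to $W=\mathsf G^{-1}\nabla U$. By (18), (19), and (21),
$$\mathbb E|W|_{\mathsf G}^2=\mathbb E\operatorname{div}W\le19n+2\sqrt n\,\mathbb E|W|_{\mathsf G}.$$
It follows that
$$\mathbb E|\mathsf G^{-1}\nabla U|_{\mathsf G}^2\le36n. \tag{23}$$

*4) The variance of $f$.* Let $V=\mathsf R\nabla f$, $\mathcal E=\mathbb E|V|_{\mathsf G}^2$, and $\beta_s=\mathbb E\tau$. By (19), $\partial V$ is similar to $\mathsf R-\Gamma[V]$. Hence (22), (23), and the Cauchy–Schwarz inequality give
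$$n\beta_s=\mathbb E\bigl[\langle\nabla U,V\rangle+\operatorname{tr}\Gamma[V]\bigr]\le8\sqrt{n\mathcal E}.$$
Thus $\mathcal E\ge n\beta_s^2/64$.

Direct differentiation shows that
$$\mathcal A\bigl((\mathcal AV)V+(\partial V)V\bigr)=(\mathcal AV)^2-U''[V,V]-\operatorname{tr}\bigl((\partial V)^2\bigr).$$
Moreover, $\operatorname{tr}((\partial V)^2)\le2\operatorname{tr}\mathsf R+8|V|_{\mathsf G}^2$. By (21) and (22),
$$\mathbb E(\mathcal AV)^2\le2n\beta_s+27\mathcal E.$$

Finally, (22) applied to $fV$ gives $\mathbb E[f\mathcal AV]=\mathbb E\langle V,\nabla f\rangle=\eta^2\mathcal E$. Since $\mathcal AV$ has mean zero,
$$\operatorname{Var}_{\mu_s}(f)\ge\frac{\eta^4\mathcal E^2}{2n\beta_s+27\mathcal E}\ge c\,n\eta^4\beta_s^3, \tag{24}$$
where we used that the fraction increases with $\mathcal E$.

*5) Conclusion.* Let $\mathcal T=\{\tau\le\beta/4\}$. If $\mu_s(\mathcal T)<1/2$ for all $s\in[1/2,1]$, then $\beta_s\ge\beta/8$ on this interval. The lemma then follows from (20) and (24).

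Otherwise, choose $s\ge1/2$ with $\mu_s(\mathcal T)\ge1/2$. We have
$$D(\mu_s\|\mu_1)=\alpha^2\int_s^1(1-s')\operatorname{Var}_{\mu_{s'}}(f)\,ds'\le D(\mu_1\|\mu_0).$$
The definition of $w$ gives $\mu_1(\mathcal T)\le(2/\beta)e^{-n\beta^3/64}$. By data processing,
$$D(\mu_s\|\mu_1)\ge\frac12\log\frac1{\mu_1(\mathcal T)}-\log2\ge\frac{n\beta^3}{128}-\frac12\log\frac8\beta.$$
Now (20) yields $D(\mu\|Q_{\mathcal D})\ge n\beta^4/256-1$. This suffices because $\alpha,\eta\le1$. ∎

### C. Few Comparisons Leave Wide Cells

For a real random variable $u$, let
$$\zeta(u)=\frac{\operatorname{Var}u}{\mathbb Eu^2}=\min_{\lambda\in\mathbb R}\mathbb E(1-\lambda u)^2.$$
Write $\zeta(u|T)$ for the same quantity under the conditional law given $T$. The second expression shows that conditioning reduces $\zeta$ on average.

The next lemma is proved in Appendix III. Its second part says that a comparison whose threshold is often close, given $T$, must reveal noticeably less than one bit about $T$.

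**Lemma 4.**

(a) If $u$ has a log-concave density and $0<\epsilon\le1$, then
$$\mathbb E\min\{1,\epsilon^2\operatorname{Var}(u)/u^2\}\le K\epsilon\,\zeta(u).$$

(b) If $(u,T)$ has a log-concave density on $\mathbb R\times\mathbb R^n$, then
$$\mathbb E\,\zeta(u|T)\le K\bigl(\log2-I(\mathbb 1\{u\ge0\};T)\bigr).$$

**Lemma 5.** For every code and receiver, there is an $\eta\in(0,1]$ such that
$$\eta\,\mathbb E\tau_\eta(\mathbf Y)\ge c\,2^{-L}\frac{e^R}{1+R}.$$

*Proof:* Given $(M,B^{t-1})$, the inputs entering the first $t$ comparisons are fixed, even with feedback. Thus $\mathbf Z$ is a standard Gaussian conditioned on a polyhedron, and $u_t=u_t(\mathbf Y)$ is an affine function of $\mathbf Z$ with gradient $a_t$.

*1) Choice of a scale.* For $0<\sigma\le1$, let
$$T_\sigma=\sqrt{\sigma^{-2}-1}\,\mathbf Z+\mathbf N,$$
where $\mathbf N$ is an independent standard Gaussian vector. Define
$$\Sigma_\sigma=\operatorname{Cov}(\mathbf Z\mid T_\sigma,M,B),\qquad\phi(\sigma)=\frac{\mathbb E\operatorname{tr}\Sigma_\sigma}{n\sigma^2}.$$
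Conditioning a Gaussian on a convex set does not increase its covariance matrix [20]. Hence $0\prec\Sigma_\sigma\preceq\sigma^2\mathsf I$.

For an input of finite variance, the minimum mean squared error in Gaussian noise is continuous in the SNR and equals twice the derivative of the mutual information [18]. Since $B$ is a function of $(M,\mathbf Z)$, this gives
$$\frac1nI(B;T_\sigma|M)=\frac1n\bigl[I(\mathbf Z;T_\sigma)-I(\mathbf Z;T_\sigma|M,B)\bigr]=\log\frac1\sigma-\int_\sigma^1\phi(v)\frac{dv}v. \tag{25}$$

Put
$$\kappa_0=L\log2-\frac1nH(B|M),\qquad\sigma_0=2^{-L}e^{\kappa_0-1}<1.$$
As $H(B)\le nL\log2$, we have $\kappa_0\ge R$. The left side of (25) is at most $H(B|M)/n$, so $\int_{\sigma_0}^1\phi(v)\,dv/v\ge1$.

On the other hand, $\int_{\sigma_0}^1\frac14(\sigma_0/v)^{1/4}\,dv/v<1$. There is therefore a largest $\sigma\in[\sigma_0,1]$ with
$$\phi(\sigma)\ge\tfrac14(\sigma_0/\sigma)^{1/4}. \tag{26}$$
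Fix this $\sigma$. By maximality, the integral in (25) is at most $1$. Thus
$$m\log2-I(B;T_\sigma|M)\le n\kappa,\qquad\kappa\triangleq\kappa_0+\log(\sigma/\sigma_0). \tag{27}$$

*2) Few thresholds are close.* Given $(M,B^{t-1})$, the pair $(u_t,T_\sigma)$ has a log-concave density. Lemma 4(b), the chain rule, and (27) give
$$\sum_t\mathbb E\,\zeta(u_t|T_\sigma,M,B)\le\sum_t\mathbb E\,\zeta(u_t|T_\sigma,M,B^{t-1})\le Kn\kappa. \tag{28}$$

*3) The trace.* Let $\mathsf S=\Sigma_\sigma/\sigma^2$ and $\eta=\epsilon\sigma$, where $0<\epsilon\le1$. Then
$$(\mathsf I+\eta^2\mathsf H)^{-1}\succeq(\mathsf S^{-1}+\eta^2\mathsf H)^{-1}.$$
If $0\prec\mathsf P\preceq\mathsf S\preceq\mathsf I$, adding $gg^{\mathsf T}$ to $\mathsf P^{-1}$ lowers the trace of its inverse by
$$\frac{g^{\mathsf T}\mathsf P^2g}{1+g^{\mathsf T}\mathsf Pg}\le\min\{1,g^{\mathsf T}\mathsf Sg\}.$$
Adding the terms of $\eta^2\mathsf H$ one at a time, we find
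$$n\tau_\eta(\mathbf Y)\ge\operatorname{tr}\mathsf S-\sum_t\min\left\{1,\frac{\epsilon^2a_t^{\mathsf T}\Sigma_\sigma a_t}{u_t^2}\right\}.$$
Lemma 4(a), applied given $(T_\sigma,M,B)$, and (28) now show that
$$\mathbb E\tau_\eta\ge\phi(\sigma)-K_1\epsilon\kappa$$
for a universal $K_1\ge1$.

Choose $\epsilon=\phi(\sigma)/(2K_1(1+\kappa))$. By (26),
$$\eta\,\mathbb E\tau_\eta\ge\frac{c\,\sigma\phi(\sigma)^2}{1+\kappa}\ge\frac{c\,\sigma_0\sqrt{\sigma/\sigma_0}}{1+\kappa_0+\log(\sigma/\sigma_0)}\ge c\,2^{-L}\frac{e^{\kappa_0}}{1+\kappa_0}.$$
The last expression increases with $\kappa_0$, and $\kappa_0\ge R$. ∎

To prove Proposition 2, take $\eta$ from Lemma 5 and apply Lemma 3 to each term in (17). Jensen's inequality gives
$$n(C_{\rm G}-R)\ge c\,n\alpha^2\bigl(\eta\,\mathbb E\tau_\eta\bigr)^4-1\ge c\,n\alpha^216^{-L}\frac{e^{4R}}{(1+R)^4}-1.\qquad∎$$

## VII. Proof of Theorem 1

Let $x=\rho^216^{-L}$.

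*Proof of (3).* Let $g=C_{\rm G}-C_{\rm FB}$. By Fano's inequality, Proposition 2, and the identity $\alpha^2e^{4C_{\rm G}}=\rho^2$,
$$ge^{4g}\ge\frac{cx}{(1+C_{\rm G})^4}.$$
Since $e^{5g}\ge1+ge^{4g}$, this proves (3).

*Proof of (2).* Let $L_0=K+1$, with $K$ from Proposition 1.

If $L\ge L_0$, choose the smallest admissible $\delta$ with $\delta\ge\sqrt\rho\,2^{L_0-L}=2^{L_0}x^{1/4}$. It exists when $x$ is below a universal constant, and it satisfies $\delta\le2^{L_0+8}x^{1/4}$. Proposition 1 then bounds the loss by $Kx$.

If $1\le L<L_0$, transmit during a fraction $1/L_0$ of the time, with SNR $L_0\rho$ and $L_0$ comparisons per transmitted symbol. For small $x$, the preceding case gives a rate of at least
$$\frac{C_{\rm G}(L_0\rho)}{L_0}-Kx\ge\frac\rho2-\frac{L_0\rho^2}4-Kx\ge C_{\rm G}(\rho)-Kx.$$

Hence there is a universal $x_0>0$ such that the loss is at most $Kx$ whenever $x\le x_0$. If $x>x_0$, reduce the power to $\rho\sqrt{x_0/x}$. The loss is then at most $\frac14\log(x/x_0)+Kx_0$. In both cases it is at most $K\log(1+x)$. ∎

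## VIII. Summary and Conclusion

On every bounded range of SNRs, the best receiver built from linear analog operations and $L$ comparisons per channel use loses a rate of order $\rho^216^{-L}$. Feedback does not change this order. Each comparison is thus worth twelve decibels in the gap to capacity, twice the usual figure. The zero wideband slope found in [2] is caused by the lack of memory and adaptation in the quantizer: it can be avoided without making more hard decisions.

The results have three limitations. The achievability assumes ideal analog storage and arithmetic. We have not optimized the constants, so the exact wideband slope for $L=1$ remains unknown. Finally, at high SNR our bounds differ by the factor $(1+C_{\rm G})^4$ in (3), which corresponds to $\log_2(1+C_{\rm G})$ comparisons per channel use. We do not know whether this factor can be removed.

## Appendix I

We prove (4)–(7). Let $\varphi_v$ denote the centered Gaussian density of variance $v$. Let $d=\sqrt\alpha\,2^{-J}$ and $\omega_l=2\pi l/d$.

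Poisson summation gives
$$N\triangleq\sum_{x\in d\mathbb Z}d\,\varphi_\rho(x)=\sum_{l\in\mathbb Z}e^{-\rho\omega_l^2/2}\ge1,\qquad\rho-\mathbb EX^2=\frac\rho N\sum_l\rho\omega_l^2e^{-\rho\omega_l^2/2}.$$
Since $\rho\omega_l^2\ge\alpha\omega_l^2=4\pi^2l^24^J$, we have $0<\rho-\mathbb EX^2\le K\rho e^{-4^J}$. Likewise, the density of $Y$ is
$$\frac{\varphi_{1+\rho}(y)}N\sum_{x\in d\mathbb Z}d\,\varphi_\alpha(x-\alpha y)\le\varphi_{1+\rho}(y)\bigl(1+Ke^{-4^J}\bigr).$$
Hence $h(Y)\ge\frac12\log(2\pi e(1+\rho))-Ke^{-4^J}$, which proves (4).

Given $Y$, the law of $\bar X$ on $2^{-J}\mathbb Z$ is proportional to $e^{-(\bar x-\bar Y)^2/2}$. Consequently,
$$\Pr(|\bar X-\bar Y|\ge v)\le Ke^{-cv^2},\qquad v\ge0, \tag{29}$$
and
$$\lambda_k(y)=\frac12\log\frac{\vartheta_k(y)}{\vartheta_k(y-2^k)},\qquad\vartheta_k(y)=\sum_{l\in\mathbb Z}e^{-(y-2^{k+1}l)^2/2}.$$

For $k\le0$, Poisson summation shows that $\vartheta_k(y)$ is proportional to
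$$1+2\sum_{l\ge1}e^{-\pi^2l^24^{|k|}/2}\cos(\pi l2^{|k|}y).$$
This expression exceeds $1/2$, and termwise differentiation gives (5).

For $k>0$, give the point $2^{k+1}l-y$ a probability proportional to the $l$-th term of $\vartheta_k(y)$. This distribution has second moment at most $K4^k$. Its mean is $(\log\vartheta_k)'$ and its variance is $1+(\log\vartheta_k)''$. This proves the derivative bounds in (6).

Next, $\operatorname{sech}\Lambda$ is at most twice the square root of the conditional error probability of any guess of $S$. Rounding $\bar Y$ to $O_k+2^k\mathbb Z$ errs only if $|\bar X-\bar Y|\ge2^{k-1}$. Thus (29) and Jensen's inequality complete the proof of (6).

Finally, round $2^{-J}(\hat Y-O_J)$ to the nearest integer, and let $D$ be its difference from $X_{\rm top}$. By (29), $\Pr(|D|\ge l)\le Ke^{-c4^Jl^2}$ for $l\ge1$. Hence $H(D)\le Ke^{-c4^J}\le K\delta^4$, which proves (7).

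## Appendix II

We prove Lemma 2. For $s=\pm1$,
$$\Pr(S^-=s\mid\Omega,\Omega')=\frac{\cosh(\Lambda+s\Lambda')}{2\cosh\Lambda\cosh\Lambda'},$$
which gives $\mathsf z^+=\mathsf z^2$. With $v=\operatorname{sech}\Lambda$ and $v'=\operatorname{sech}\Lambda'$, we have $\operatorname{sech}\Lambda^-=\sqrt{v^2+v'^2-v^2v'^2}$. This is at most $v+v'-vv'$ and is convex in each variable separately. Therefore
$$\mathsf z^-\le2\mathsf z-\mathsf z^2,\qquad1-(\mathsf z^-)^2\le(1-\mathsf z^2)^2.$$

Follow a uniformly random path down the tree. In one step, the conditional mean of $\sqrt{\mathsf z(1-\mathsf z^2)}$ is multiplied by at most $\frac12(\sqrt p+\sqrt q)$, where
$$p=\mathsf z(1+\mathsf z^2),\qquad q=(2-\mathsf z)(1-\mathsf z^2).$$
Since $p+q=2-2\mathsf z^2(1-\mathsf z)$, this factor is below $1$ for $0<\mathsf z<1$. At both endpoints it equals $1/\sqrt2$. Its maximum over $[0,1]$ is thus below $1$.

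By Markov's inequality, there is a universal $\gamma\in(0,1/4]$ such that, after $\lceil j/2\rceil$ steps, one of $\mathsf z$ and $1-\mathsf z^2$ is at most $2^{-2\gamma j}$, except with probability $K2^{-\gamma j}$.

At each later step, this quantity is replaced by at most its square with probability $1/2$, and is otherwise at most doubled. Fix an integer $l$ with $\gamma2^l\ge101$. The next $\lfloor\gamma j\rfloor$ steps include at least $l$ squarings, except with probability $Kj^l2^{-\gamma j}$. The quantity is then at most $(2^{-\gamma j})^{2^l}\le2^{-101j}$. The remaining steps multiply it by at most $2^j$. ∎

## Appendix III

We prove Lemma 4. A log-concave density $g$ on $\mathbb R$ with mean $\bar u$, variance $s^2$, and distribution function $G$ satisfies
$$g(x)\le\frac Ks\,e^{-c|x-\bar u|/s},\qquad g(x)\ge(\sup g)\min\{G(x),1-G(x)\}. \tag{30}$$
The first bound is standard [21]. The second follows from the concavity of $g\circ G^{-1}$ [22]. We also use Prékopa's theorem that marginals of log-concave functions are log-concave [20].

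*Part (a).* Let $v^2=\mathbb Eu^2$. For $|x|\le v/2$, we have $s+|x-\bar u|\ge v/2$, so (30) gives $g(x)\le K\zeta(u)/s$. Since $\int\min\{1,\epsilon^2s^2/x^2\}\,dx=4\epsilon s$, this range contributes at most $K\epsilon\zeta(u)$. For $|x|>v/2$, the minimum is at most $4\epsilon^2\zeta(u)$.

*Part (b).* If $\Pr(u\ge0)\notin[1/4,3/4]$, then $\log2-I(\mathbb 1\{u\ge0\};T)>0.1$, and the claim follows from $\zeta\le1$. Assume therefore that $\Pr(u\ge0)\in[1/4,3/4]$.

Let $P_{\rm e}$ be the smallest probability of error in guessing the sign of $u$ from $T$. Then
$$\log2-I(\mathbb 1\{u\ge0\};T)\ge H(\mathbb 1\{u\ge0\}\mid T)\ge P_{\rm e}.$$
It thus suffices to prove $\mathbb E\zeta(u|T)\le KP_{\rm e}$. Both sides are invariant under scaling of $u$, so we may assume that its marginal density $p_u$ has supremum $1$.

Consider any log-concave density $g$ with variance $s^2$ and second moment $v^2$. Its interquartile interval has length at least $1/(2\sup g)$. On that interval, $g\ge(\sup g)/4$ and $|x|\le2v$. Since $\sup g\le K/s$,
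$$\frac{s^2}{v^2}\le K\iint\min\{g(x),g(x')\}\frac{|x-x'|}{x^2+x'^2}\,dx\,dx'. \tag{31}$$

Let $p(x,z)$ be the joint density of $(u,T)$, and define
$$\Psi(\theta,h)=\int\min\{p(\theta+h,z),p(\theta-h,z)\}\,dz,\qquad\psi(h)=\sup_\theta\Psi(\theta,h).$$
Both functions are log-concave and even in $h$. Also, $\Psi(\theta,h)\le\Psi(\theta,0)=p_u(\theta)$ and $\psi(0)=1$. Applying (31) to the conditional densities and averaging gives
$$\mathbb E\zeta(u|T)\le K\iint\Psi(\theta,h)\frac{|h|}{\theta^2+h^2}\,d\theta\,dh\le K\int_0^\infty\psi(h)\,dh. \tag{32}$$
On the other hand,
$$P_{\rm e}=\int\min\left\{\int_0^\infty p(h,z)\,dh,\int_0^\infty p(-h,z)\,dh\right\}dz\ge\int_0^\infty\Psi(0,h)\,dh. \tag{33}$$

By (30), $p_u(0)\ge1/4$ and $p_u(\pm1/8)\ge1/8$. Suppose that $\Psi(\theta,h)>1/2$ for some $h>0$ and, without loss of generality, $\theta\ge0$. Then $p_u\ge1/4$ on $[0,\theta]$, so $\theta\le4$.

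By log-concavity, $\Psi\ge1/8$ on the segment from $(-1/8,0)$ to $(\theta,h)$. This segment crosses the vertical axis at height at least $h/33$. Since $\Psi(0,\cdot)$ is nonincreasing on $[0,\infty)$, (33) gives $P_{\rm e}\ge h/264$.

We have shown that $\psi(h)\le1/2$ whenever $h>264P_{\rm e}$. As $\psi$ is log-concave with maximum $\psi(0)=1$, it follows that $\int_0^\infty\psi\le KP_{\rm e}$. Together with (32), this proves the lemma. ∎
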